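\documentclass[twoside, a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Pl{\"u}nnecke inequality\\ for measure graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulinski and Fish \cite{BuFi} proved Pl{\"u}nnecke's inequality for commutative graphs whose vertices form a measure space. We give a short, self-contained proof: we minimise one function in an intermediate layer, and apply a lemma of Petridis type once upwards and once downwards. The proof allows countably many edge labels, so it covers measure preserving actions with infinitely many translates directly. The corresponding Banach density estimates then follow from the finite case by averaging, without ergodic theory.
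\end{abstract}

\section{Introduction}

\subsection{Background and summary of results}

Let $A$ and $B$ be subsets of an abelian group $G$, and write $AB=\{ab \mid a\in A,\ b\in B\}$. The basic constraint on the growth of $B, AB, A^2B,\ldots$ for finite sets is due to Pl{\"u}nnecke \cite{Pl}: if $D_k$ is the least value of $|A^kB'|/|B'|$ over non-empty $B'\subset B$, then $D_k^{1/k}$ does not increase with $k$. He proved this for a class of layered graphs, now called commutative. Ruzsa's simplified proof \cite{Ru} uses Menger's theorem and Cartesian products of graphs, and Petridis \cite{PeGraph} replaced both by an analysis of cutsets of minimal weight. Bulinski and Fish adapted the cutset argument to obtain the following extension, which is the main theorem of \cite{BuFi}. The terminology is recalled in Section~\ref{sec: definitions}.

\begin{thm}[{\cite[Theorem 3.5]{BuFi}}]\label{thm: main}
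The magnification ratios of an $h$-layered commutative measure graph satisfy
$$D_j^h\geq D_h^j \qquad (1\leq j\leq h).$$
\end{thm}

Our purpose is to give a simpler proof of this theorem and of its applications. The first application concerns a measure preserving action of a countable abelian group $G$ on $(X,\mathcal{B},\mu)$. For $A\subset G$ and $B\in\mathcal{B}$ with $0<\mu(B)<\infty$, Bj{\"o}rklund and Fish \cite{BjFi} put
$$c(A,B)=\inf\left\{\frac{\mu(AB')}{\mu(B')} \;\middle|\; B'\subset B,\ \mu(B')>0\right\}.$$

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{BuFi}}]\label{thm: actions}
If $A$ is finite or $\mu(X)<\infty$, then $c(A^k,B)^{1/k}\leq c(A^j,B)^{1/j}$ whenever $0<j<k$.
\end{thm}

For infinite $A$ it is assumed in \cite{BuFi} that $L^2(\mu)$ is separable. We will not need this.

The second application concerns densities. Non-empty finite sets $F_n\subset G$ form a \textit{F{\o}lner sequence} if $|gF_n\setminus F_n|=o(|F_n|)$ for every $g\in G$, and we then write
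$$\overline{d}_{(F_n)}(B)=\limsup_{n\to\infty}\frac{|B\cap F_n|}{|F_n|}.$$
The largest and smallest values of this quantity over all F{\o}lner sequences, which exist by a diagonal argument, are the \textit{upper} and \textit{lower Banach densities} $d^*(B)$ and $d_*(B)$.

\begin{thm}[{\cite[Theorem 1.3]{BuFi}}]\label{thm: densities}
For subsets $A,B$ of a countable abelian group and integers $0<j<k$,
$$d^*(A^jB)\geq d^*(A^k)^{j/k}d^*(B)^{1-j/k} \quad\text{and}\quad d_*(A^jB)\geq d^*(A^k)^{j/k}d_*(B)^{1-j/k}.$$
\end{thm}

The case $j=1$ is due to Bj{\"o}rklund and Fish \cite{BjFi}, after work of Jin \cite{Jin1,Jin2} in the natural numbers. Our method also applies to products of different sets.

\begin{thm}[{cf.\ \cite[Theorem 1.4]{BuFi}}]\label{thm: summands}
Let $B,A_1,\ldots,A_k$ be subsets of a countable abelian group, and let $(F_n)$ be a F{\o}lner sequence. Then
\begin{align*}
d^*(A_1\cdots A_k)&\leq d^*(B)^{1-k}\prod_{i=1}^k d^*(A_iB) &&\text{if } d^*(B)>0,\\
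d^*(A_1\cdots A_k)&\leq d_*(B)^{1-k}\prod_{i=1}^k \overline{d}_{(F_n)}(A_iB) &&\text{if } d_*(B)>0.
\end{align*}
\end{thm}

The arXiv text of \cite{BuFi} has $d_*(A_iB)$ in place of $\overline{d}_{(F_n)}(A_iB)$ in the second inequality. That form is false, as Example~\ref{eg: counterexample} shows.

The proof of Theorem~\ref{thm: main} in \cite{BuFi} pushes an almost minimal cutset down the graph one layer at a time. Each step passes to a channel, sorts its vertices by degree, and shows that two chains of inequalities between flows are nearly equalities. We use no cutsets, channels, degrees or flows, and there are no error terms to track. We choose a set $P$ in the $j$-th layer that minimises $\mu(\im(P))-C\mu(P)$. A single lemma shows that the images of $P$ grow by a factor of at most $C$ at each step. The same lemma, with the edges reversed, shows that the preimages of the part of the next layer missed by $P$ grow by a factor of at most $C^{-1}$. Adding the two bounds proves the theorem.

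That lemma is a local form of Petridis's sumset lemma \cite[Proposition 2.1]{PeProd}, and its proof uses his device of ordering the translates. Petridis's lemma, its version for actions in \cite{BjFi}, and the recent entropy argument of Nair, Namayandeh and Zhu \cite{NNZ} all bound $k$-step growth by one-step growth, so they concern the case $j=1$. The submodular function $|AP|-C|P|$ is familiar from expositions of that case, such as \cite{Te}. One-step ratios in the bottom layer are used to decompose commutative graphs in \cite{PeHigher}, and reversing the edges is a standard part of the graph method. To our knowledge, the new step is to minimise in the $j$-th layer and use the lemma on both sides of the minimiser, which is what gives every $j$.

\subsection{Outline of paper}

Section~\ref{sec: definitions} fixes the notation, and Section~\ref{sec: main} contains the whole proof of Theorem~\ref{thm: main}. In Section~\ref{sec: actions} we read off Theorem~\ref{thm: actions}; the approximation of $A$ by finite sets in \cite{BjFi,BuFi} is no longer required. Section~\ref{sec: densities} proves Theorem~\ref{thm: densities}, with a double count in place of the correspondence principle and the ergodic theorem. Theorem~\ref{thm: summands} is proved in Section~\ref{sec: summands}. None of the proofs relies on a result from the cited papers.

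\section{Definitions}\label{sec: definitions}

Consider a directed graph with vertex set $V$ whose edges carry labels from a set $A$. We write $x\xrightarrow{a}y$ for an edge labelled $a$, and $x\to y$ for an edge with any label. For $S\subset V$ put
$$aS=\{y \mid x\xrightarrow{a}y \text{ for some } x\in S\},\qquad a^{-1}S=\{x \mid x\xrightarrow{a}y \text{ for some } y\in S\}.$$
Let $\im(S)=\bigcup_{a}aS$ and $\im^{-1}(S)=\bigcup_a a^{-1}S$, and let $\im^{n}$ and $\im^{-n}$ be the $n$-fold iterates of these operations.

\begin{mydef}
Such a graph $\Gamma$ is a \textit{measure graph} if $(V,\mathcal{B},\mu)$ is a finite measure space, $A$ is finite or countably infinite, and the following holds for each $a\in A$: the sets $a^{-1}V$ and $aV$ are measurable, and the edges labelled $a$ define a bijection $a^{-1}V\to aV$ which, together with its inverse, is measurable and preserves $\mu$.

It is \textit{$h$-layered} if it comes with a measurable partition $V=V_0\sqcup\ldots\sqcup V_h$ such that each edge runs from some $V_i$ to $V_{i+1}$. When $\mu(V_0)>0$, its \textit{magnification ratios} are
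$$D_i=\inf\left\{\frac{\mu(\im^i(Z))}{\mu(Z)} \;\middle|\; Z\subset V_0,\ \mu(Z)>0\right\}.$$
Reversing the edges and the order of the layers gives the \textit{dual} measure graph $\Gamma^*$.
\end{mydef}

This is the definition in \cite{BuFi}, except that $A$ is finite there. The operations above preserve measurability, and all subsets of $V$ considered below are measurable.

\begin{mydef}[\cite{BuFi}]
A layered graph $\Gamma$ is \textit{commutative} if both $\Gamma$ and $\Gamma^*$ have the following property: for every edge $x\xrightarrow{a}y$, one can assign injectively to each edge $y\to z$ an edge $x\to y'$ with $y'\xrightarrow{a}z$.
\end{mydef}

Forgetting the injectivity, we get for all vertices $x,z$ and labels $a$ that
\begin{equation}\label{swap}
\text{there is a path } x\xrightarrow{a}\cdot\to z \quad\Longleftrightarrow\quad \text{there is a path } x\to\cdot\xrightarrow{a}z. \tag{$\star$}
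\end{equation}
The forward implication comes from $\Gamma$ and the backward one from $\Gamma^*$. This is all that we use of commutativity. Note that \eqref{swap} holds in $\Gamma$ if and only if it holds in $\Gamma^*$.

\section{Pl{\"u}nnecke's inequality for measure graphs}\label{sec: main}

Throughout this section $\Gamma$ is an $h$-layered measure graph satisfying \eqref{swap}, and $C>0$.

\begin{mydef}
A set $P\subset V$ is \textit{$C$-slow} if
$$\mu(T)\leq C\,\mu\big(P\cap\im^{-1}(T)\big)\qquad\text{for all } T\subset\im(P).$$
\end{mydef}

\begin{lemma}\label{lemma: slow}
If $P$ is $C$-slow then so is $\im(P)$. Consequently $\mu(\im^{n+1}(P))\leq C\mu(\im^n(P))$ for all $n\geq0$.
\end{lemma}

\textbf{Proof:} Let $Q=\im(P)$ and $T\subset\im(Q)$. Enumerate the labels, and partition $T$ into sets $T_a$ by placing $z$ in $T_a$ if $a$ is the first label with $z\in aQ$. Put $R_a=P\cap\im^{-1}(a^{-1}T_a)$. Since $a^{-1}T_a\subset Q$ and $P$ is $C$-slow,
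$$\mu(T_a)=\mu(a^{-1}T_a)\leq C\mu(R_a).$$
Each $x\in R_a$ begins a path $x\to\cdot\xrightarrow{a}z$ with $z\in T_a$, and so by \eqref{swap} also a path $x\xrightarrow{a}y\to z$. Hence $\mu(aR_a)=\mu(R_a)$ and $aR_a\subset Q\cap\im^{-1}(T)$. Moreover $y\notin bP$ for every label $b$ before $a$, since otherwise \eqref{swap} would give $z\in bQ$. As $bR_b\subset bP$, the sets $aR_a$ are pairwise disjoint. Therefore
$$\mu(T)\leq C\sum_{a\in A}\mu(aR_a)\leq C\,\mu\big(Q\cap\im^{-1}(T)\big).$$
By induction each $\im^n(P)$ is $C$-slow, and the last claim is the case $T=\im^{n+1}(P)$. $\blacksquare$

\medskip

Slow sets will come from the following minimisation, for which there is nothing to prove in a finite graph.

\begin{lemma}\label{lemma: minimum}
For each $j$, the function $\Phi(P)=\mu(\im(P))-C\mu(P)$ attains its infimum over $P\subset V_j$.
\end{lemma}

\textbf{Proof:} Let $e(P)=\Phi(P)-\inf\Phi\geq0$. Since $\im$ preserves unions and $\im(P\cap P')\subset\im(P)\cap\im(P')$, we have
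$$e(P\cup P')\leq e(P\cup P')+e(P\cap P')\leq e(P)+e(P').$$
Choose $P_m$ with $e(P_m)\leq2^{-m}$. By this inequality and the continuity of $\mu$, the sets $U_n=\bigcup_{m>n}P_m$ satisfy $e(U_n)\leq2^{-n}$. They decrease to a set $P$ with $\mu(U_n)\to\mu(P)$ and $\im(P)\subset\im(U_n)$, so $e(P)=0$. $\blacksquare$

\begin{prop}\label{prop: split}
For $0<j<h$ there is a set $Y\subset V_0$ with
$$\mu(V_0\setminus Y)+C^{-h}\mu(\im^h(Y))\leq C^{-j}\mu(V_j).$$
\end{prop}

\textbf{Proof:} Let $P\subset V_j$ minimise $\Phi$ and put $W=V_{j+1}\setminus\im(P)$, so that $\im^{-1}(W)\subset V_j\setminus P$. For $T\subset\im(P)$ and $S\subset\im^{-1}(W)$, minimality gives
\begin{align*}
0&\leq\Phi\big(P\setminus\im^{-1}(T)\big)-\Phi(P)\leq C\mu\big(P\cap\im^{-1}(T)\big)-\mu(T),\\
0&\leq\Phi(P\cup S)-\Phi(P)=\mu\big(W\cap\im(S)\big)-C\mu(S).
\end{align*}
That is, $P$ is $C$-slow in $\Gamma$ and $W$ is $C^{-1}$-slow in $\Gamma^*$.

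Let $Y=V_0\setminus\im^{-(j+1)}(W)$. No path from $Y$ reaches $W$, so $\im^{j+1}(Y)\subset\im(P)$ and hence $\im^h(Y)\subset\im^{h-j}(P)$. Lemma~\ref{lemma: slow}, applied in $\Gamma$ and in $\Gamma^*$, now yields
\begin{align*}
C^{-h}\mu(\im^h(Y))&\leq C^{-h}\mu(\im^{h-j}(P))\leq C^{-j}\mu(P),\\
\mu(V_0\setminus Y)&\leq C^{-j}\mu(\im^{-1}(W))\leq C^{-j}\mu(V_j\setminus P).
\end{align*}
The sum of these two lines is the required inequality. $\blacksquare$

\medskip

\textbf{Proof of Theorem~\ref{thm: main}:} We may assume that $j<h$ and $D_h>0$. Put $C=D_h^{1/h}$ and let $Z\subset V_0$. The subgraph with layers $Z,\im(Z),\ldots,\im^h(Z)$ is a measure graph. It contains every path of $\Gamma$ that starts in it, so it satisfies \eqref{swap}. Proposition~\ref{prop: split}, applied to this subgraph, gives $Y\subset Z$ with
$$C^{-j}\mu(\im^j(Z))\geq\mu(Z\setminus Y)+D_h^{-1}\mu(\im^h(Y))\geq\mu(Z\setminus Y)+\mu(Y)=\mu(Z).$$
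Thus $D_j\geq C^j=D_h^{j/h}$. $\blacksquare$

\begin{remark}
This remark is not used later. Pl{\"u}nnecke's finite graphs have no labels. One asks only that each edge $x\to y$ admits an injection $z\mapsto y'$ from $\im(y)$ to $\im(x)$ with $y'\to z$, and likewise in the dual. The proof above covers these graphs too, with counting measure, once Lemma~\ref{lemma: slow} is proved as follows for a $C$-slow set $P$ in one layer.

Delete the vertices that cannot be reached from $P$. This preserves both conditions, and the dual one shows that the in-degree $d^-$ does not decrease along edges. Let $T\subset\im^2(P)$ and $R=\im^{-1}(T)\subset\im(P)$. For $S\in\{T,R\}$ put
$$f_S(v)=\sum_{w\in S\cap\im(v)}\frac{1}{d^-(w)},\qquad\text{so that}\quad \sum_v f_S(v)=|S|.$$
For an edge $x\to y$, the injection sends each $z\in T\cap\im(y)$ to some $y'\in R\cap\im(x)$ with $d^-(y')\leq d^-(z)$. Hence $f_T(y)\leq f_R(x)$. As $P$ is $C$-slow, it follows that $|\{f_T>s\}|\leq C|\{f_R>s\}|$ for all $s>0$. Integrating over $s$ gives $|T|\leq C|R|$, as required. (Monotonicity of degrees and summation over level sets are also used in \cite{PeGraph}.)
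\end{remark}

\section{Applications to measure preserving systems}\label{sec: actions}

\textbf{Proof of Theorem~\ref{thm: actions}:} Take the \textit{orbit graph} of \cite{BuFi}. Its layers are $A^iB\times\{i\}$ for $0\leq i\leq k$, each with the measure $\mu$, and its edges are $(x,i)\xrightarrow{a}(ax,i+1)$ for $a\in A$ and $i<k$. Under either hypothesis the layers have finite measure, so this is a measure graph. It satisfies \eqref{swap} because $G$ is abelian, and $D_i=c(A^i,B)$. The claim is therefore the inequality proved in Section~\ref{sec: main}. $\blacksquare$

\medskip

Proposition~\ref{prop: split}, applied to the orbit graph for $G$ acting on itself with counting measure, reads as follows.

\begin{corol}\label{cor: finite}
For finite $A_0,B_0\subset G$, integers $0<j<k$ and $C>0$, some $Y\subset B_0$ satisfies
$$|B_0\setminus Y|+C^{-k}|A_0^kY|\leq C^{-j}|A_0^jB_0|.$$
\end{corol}

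\section{Banach density estimates}\label{sec: densities}

Given $\beta>0$ and a non-empty finite set $K\subset G$, define for finite $B_0\subset G$
$$M(B_0)=\sum_{t\in G}\min\left\{\frac{|B_0\cap tK|}{|K|},\ \beta\right\}.$$
We will use the identity $\sum_{t\in G}|S\cap tL|=|S||L|$, valid for all finite $S,L\subset G$.

\begin{lemma}\label{lemma: count}
Let $\alpha>0$ and let $H\subset G$ be a non-empty finite set with $|H|\geq\alpha|KH|$. Then every $Y\subset B_0$ satisfies
$$M(B_0)\leq|B_0\setminus Y|+\frac{\beta}{\alpha}|HY|.$$
\end{lemma}

\textbf{Proof:} For each $t\in G$,
$$\min\left\{\frac{|B_0\cap tK|}{|K|},\ \beta\right\}\leq\frac{|(B_0\setminus Y)\cap tK|}{|K|}+\frac{\beta}{\alpha}\cdot\frac{|HY\cap tKH|}{|KH|}.$$
Indeed, if $tK$ misses $Y$ then the first term on the right suffices. If $y\in Y\cap tK$ then $Hy\subset HY\cap tKH$, so the second term is at least $\beta$. Now sum over $t$. $\blacksquare$

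\begin{lemma}\label{lemma: window}
Let $B\subset G$, let $(F_n)$ be a F{\o}lner sequence and put $B_n=B\cap F_n$. Assume that $\beta>0$ satisfies
$$\text{(i)}\quad\beta=d^*(B)=\lim_{n\to\infty}|B_n|/|F_n| \qquad\text{or}\qquad \text{(ii)}\quad\beta=d_*(B).$$
Then for each $0<\lambda<1$ one can choose $K$ so that $M(B_n)\geq(\lambda\beta-o(1))|F_n|$.
\end{lemma}

\textbf{Proof:} A F{\o}lner sequence remains one after passing to a subsequence and translating its terms. So $K=F_m$, for large $m$, has the following property for all $t\in G$: in case (i), $\lambda|B\cap tK|\leq\beta|K|$, and in case (ii), $|B\cap tK|\geq\lambda\beta|K|$.

In case (i) we get $M(B_n)\geq\lambda\sum_t|B_n\cap tK|/|K|=\lambda|B_n|$. In case (ii) each $t$ with $tK\subset F_n$ contributes at least $\lambda\beta$ to $M(B_n)$, and there are $(1-o(1))|F_n|$ such $t$. $\blacksquare$

\medskip

\textbf{Proof of Theorem~\ref{thm: densities}:} For the first inequality take $\beta$ and $(F_n)$ as in (i). For the second take $\beta=d_*(B)$ and an arbitrary F{\o}lner sequence $(F_n)$. We may assume that $\beta$ and $d^*(A^k)$ are positive. Fix $0<\alpha<d^*(A^k)$ and $0<\lambda<1$, and take $K$ from Lemma~\ref{lemma: window}.

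Let $(L_m)$ be a F{\o}lner sequence with $|A^k\cap L_m|/|L_m|\to d^*(A^k)$. Since $|KL_m|/|L_m|\to1$, the set $H=A^k\cap L_m$ is non-empty and satisfies $|H|\geq\alpha|KH|$ for some large $m$. Choose a finite $A_0\subset A$ with $H\subset A_0^k$. Corollary~\ref{cor: finite} with $C^k=\alpha/\beta$ and Lemma~\ref{lemma: count} give
$$(\alpha/\beta)^{j/k}M(B_n)\leq|A_0^jB_n|\leq|A^jB\cap F_n|+|A_0^jF_n\setminus F_n|.$$
The last term is $o(|F_n|)$, so $\overline{d}_{(F_n)}(A^jB)\geq\lambda\alpha^{j/k}\beta^{1-j/k}$. Let $\lambda\to1$ and $\alpha\to d^*(A^k)$. $\blacksquare$

\section{Different summands}\label{sec: summands}

Here a similar minimisation loses a constant factor, which we remove by Ruzsa's Cartesian power trick, as is done in \cite{BuFi}.

\begin{lemma}\label{lemma: summands}
In the setting of Lemma~\ref{lemma: count}, suppose that $H\subset A_1\cdots A_k$ with each $A_i$ finite. Then
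$$M(B_0)^k\leq\frac{\beta}{\alpha}\prod_{i=1}^k|A_iB_0|.$$
\end{lemma}

\textbf{Proof:} We may assume $B_0\neq\emptyset$. Write the right hand side as $s^k$ with $s>0$, and put $C_i=|A_iB_0|/s$, so that $C_1\cdots C_k=\alpha/\beta$. Choose $Y\subset B_0$ minimising
$$\Psi(Y)=|B_0\setminus Y|+\sum_{i=1}^k C_i^{-1}|A_iY|.$$
For $T\subset A_iY$, comparison with $Y\setminus A_i^{-1}T$ shows that $|T|\leq C_i|Y\cap A_i^{-1}T|$.

This implies Petridis's inequality $|SA_iY|\leq C_i|SY|$ for finite $S\subset G$. To see it, order $S$, and for $g\in S$ let $T_g$ consist of those $z\in A_iY$ for which $gz$ lies in no $g'A_iY$ with $g'$ before $g$. The sets $gT_g$ partition $SA_iY$. The sets $g(Y\cap A_i^{-1}T_g)\subset SY$ have size at least $C_i^{-1}|T_g|$, and they are pairwise disjoint because each misses $g'Y$ for all earlier $g'$.

Hence $|A_1\cdots A_kY|\leq C_2\cdots C_k|A_1Y|$, and Lemma~\ref{lemma: count} gives
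$$M(B_0)\leq|B_0\setminus Y|+C_1^{-1}|A_1Y|\leq\Psi(Y)\leq\Psi(B_0)=ks.$$
Now replace $G,B_0,K,H,A_i$ by their $m$-th Cartesian powers, and $\alpha,\beta$ by $\alpha^m,\beta^m$. Then $s$ becomes $s^m$, and $M(B_0)$ becomes at least $M(B_0)^m$, because $\min\{x_1\cdots x_m,\beta^m\}\geq\prod_r\min\{x_r,\beta\}$ for $x_r\geq0$. So $M(B_0)^m\leq ks^m$ for all $m$, and thus $M(B_0)\leq s$. $\blacksquare$

\medskip

\textbf{Proof of Theorem~\ref{thm: summands}:} We may assume $d^*(A_1\cdots A_k)>0$. Choose $\beta$, $(F_n)$, $\alpha$, $\lambda$, $K$ and $H$ as in the proof of Theorem~\ref{thm: densities}, with $A_1\cdots A_k$ in place of $A^k$, and with the given F{\o}lner sequence for the second inequality. Take finite $A_i'\subset A_i$ with $H\subset A_1'\cdots A_k'$. Since $|A_i'B_n|\leq|A_iB\cap F_n|+o(|F_n|)$, Lemmas~\ref{lemma: window} and~\ref{lemma: summands} give
$$(\lambda\beta)^k\leq\frac{\beta}{\alpha}\prod_{i=1}^k\overline{d}_{(F_n)}(A_iB).$$
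Letting $\lambda\to1$ and $\alpha\to d^*(A_1\cdots A_k)$ proves both inequalities. $\blacksquare$

\begin{eg}\label{eg: counterexample}
In $(\mathbb{Z},+)$ let
$$B=\{\ldots,-4,-2,0,3,6,\ldots\},\qquad A_1=\{0,2,4,\ldots\},\qquad A_2=\{0,3\}.$$
Then $d_*(B)=1/3$ and $d^*(A_1+A_2)=1$. The negative elements of $A_1+B$ are even, and the elements of $A_2+B$ exceeding $3$ are multiples of $3$. Therefore
$$d_*(B)^{-1}\,d_*(A_1+B)\,d_*(A_2+B)\leq3\cdot\tfrac12\cdot\tfrac13<d^*(A_1+A_2).$$
So $\overline{d}_{(F_n)}$ cannot be replaced by $d_*$ in Theorem~\ref{thm: summands}. The two lower densities are attained along different F{\o}lner sequences.
\end{eg}

\end{document}
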